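\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=20mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\d{{\rm d}}
\def\ba{{\mathbf a}}
\def\eps{\varepsilon}

\title{Explosion time and spatial growth of fractional stochastic heat equations driven by multiplicative L\'evy white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
We determine the lifetime of the linear fractional stochastic heat equation with multiplicative L\'evy white noise with positive jumps, in every dimension and for every distribution of the large jumps. The lifetime is deterministic and is given by an explicit formula. It can be positive and finite, and the solution then becomes infinite everywhere at once. In particular, the solvability condition of the additive equation is not sufficient here, in contrast with the case of the Laplacian. Near the threshold we also find the almost-sure growth of the spatial peaks and of the total mass. The proofs rest on an exact volume formula for chains of Poisson atoms that cannot be improved by deleting atoms.
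\end{abstract}

\section{Introduction}

For heat equations forced by a L\'evy space-time white noise, both the existence of solutions and the height of their peaks depend on the tail of the L\'evy measure; see \cite{BCL,BL,CK22,CK23,S98}. This paper concerns the linear equation
\begin{equation}\label{eq:she}
\frac{\partial Y}{\partial t}(t,x)=-(-\Delta)^{\alpha/2}Y(t,x)+Y(t,x)\dot\Lambda(t,x),\qquad Y(0,x)=1,
\end{equation}
on $(0,\infty)\times\R^d$, where $d\ge1$ and $\alpha\in(0,2)$. Let $\mu$ be a Poisson random measure on $(0,\infty)\times\R^d\times(0,\infty)$ with intensity $\nu=\d t\,\d x\,\lambda(\d z)$. Until the Appendix we assume that $\int(1\wedge z)\,\lambda(\d z)<\infty$, and we take $\Lambda(\d t\,\d x)=\int z\,\mu(\d t\,\d x\,\d z)$. A drift would only multiply the solution by an exponential function of $t$.

The heat kernel is $p_t(x)=t^{-d/\alpha}g(t^{-1/\alpha}|x|)$ with $g$ positive and continuous. By \cite[Theorem 2.1]{BG}, there is $c_{d,\alpha}>0$ such that
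\begin{equation}\label{eq:hk}
g(r)\sim c_{d,\alpha}r^{-d-\alpha}\quad(r\to\infty),\qquad\text{and so}\qquad p_t(x)\asymp \frac{t}{(t^{1/\alpha}+|x|)^{d+\alpha}}.
\end{equation}
A nonnegative mild solution is a predictable field that, for each $(t,x)$, is a.s.\ finite and satisfies
\begin{equation}\label{eq:mild}
Y(t,x)=1+\int_{(0,t)\times\R^d}p_{t-s}(x-y)Y(s,y)\,\Lambda(\d s\,\d y).
\end{equation}
If the value $\infty$ is allowed, then \eqref{eq:mild} has a smallest nonnegative solution, which from now on is denoted by $Y$. Solvability thus means finiteness of $Y$. We write $Z(t)$ for the total mass of the solution started from $\delta_0$. It is the partition function of the long-range directed polymer in the noise $\Lambda$, and it has the same law as $Y(t,x)$.

Put $\gamma=d/(d+\alpha)$. For the equation with additive noise, Shiozawa and Wang \cite{SW24} proved that the large jumps are admissible exactly when
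\begin{equation}\label{eq:m}
m:=\int_{(1,\infty)}z^\gamma\,\lambda(\d z)<\infty,
\end{equation}
and they obtained integral tests for the spatial growth. They asked about the spatial asymptotics of \eqref{eq:she}. They also observed that the conditions suggested for the long-range polymer by Berger and Lacoin \cite[Subsection 2.5.3 (A)]{BL} resemble those of the additive equation. For the Laplacian the analogy is exact: the condition on large jumps is $\int_{(1,\infty)}(\log z)^{d/2}\lambda(\d z)<\infty$ for both types of noise, at all times \cite{BL,CK22}. For $\alpha<2$, the existence results for \eqref{eq:she} and for the polymer that we know of \cite{Go,SW25} concern large jumps with a finite mean.

Our purpose is to find the exact condition on the large jumps, and to describe the solution near the threshold. Let $|B_1|$ be the volume of the unit ball, and define
\[
M(r)=\int_{(1,r]}z^\gamma\log z\,\lambda(\d z),\qquad
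\kappa=2\gamma\,\Gamma(1+\gamma)\,|B_1|\,c_{d,\alpha}^{\gamma},\qquad
\theta(r)=(\kappa M(r))^{1/(1+\gamma)},
\]
\begin{equation}\label{eq:T}
T_*=\liminf_{r\to\infty}\frac{\log\log r}{\theta(r)}\in[0,\infty].
\end{equation}

\begin{thm}\label{thm:life}
The lifetime of \eqref{eq:she} is $T_*$, in the following sense.
\begin{itemize}
\item[{\rm(1)}] If $0<t<T_*$ and $x\in\R^d$, then $Y(t,x)<\infty$ almost surely.
\item[{\rm(2)}] Almost surely, $Y(t,x)=\infty$ for all $t>T_*$ and all $x\in\R^d$.
\end{itemize}
In particular, a global nonnegative mild solution exists if and only if $M(r)=o((\log\log r)^{1+\gamma})$, and one exists on some time interval if and only if $M(r)=O((\log\log r)^{1+\gamma})$.
\end{thm}

No regularity of $\lambda$ is assumed. The theorem shows that \eqref{eq:m} is not sufficient, even for short times. It also shows that a linear equation with constant initial value and stationary noise can explode at a deterministic positive time. Blow-up for stochastic heat equations is usually caused by a superlinear coefficient; see \cite{LSW} for recent work on explosion under L\'evy noise. Here it comes from spatial infinity, as the next theorem makes precise.

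\begin{thm}\label{thm:space}
Suppose that $M(\infty)=\infty$ and $0<t<T_*$. Let $b_t=\gamma^{-1}(1-t/T_*)$. Then, almost surely,
\[
\limsup_{r\to\infty}\frac{\sup_{x\in\Z^d,\,|x|\le r}Y(t,x)}{r^{d+\alpha}(\log r)^{-b}}=
\begin{cases}0,&b<b_t,\\ \infty,&b>b_t.\end{cases}
\]
\end{thm}

When $T_*<\infty$, the growth order of the peaks therefore changes with $t$, unlike in the tests of \cite{SW24}. The explosion occurs when the peaks catch up with the decay $r^{-d-\alpha}$ of the heat kernel. For global solutions, the same quantities govern the growth in time.

\begin{thm}\label{thm:time}
\begin{itemize}
\item[{\rm(1)}] If $M(\infty)<\infty$, then $\limsup_{t\to\infty}t^{-1}\log Z(t)<\infty$ almost surely.
\item[{\rm(2)}] Suppose that $M(\infty)=\infty$ and $T_*=\infty$. Let $\Psi(t)=\sup_{r\ge e}\{t\theta(r)-\log\log r\}$, so that $\Psi$ is finite and $\Psi(t)/t\to\infty$. Then for each $\eps\in(0,1)$, almost surely for all large $t$,
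\[
\Psi((1-\eps)t)\le\gamma\log Z(t)\le\Psi((1+\eps)t).
\]
\end{itemize}
Hence the growth is at most exponential if and only if $\int_{(1,\infty)}z^\gamma\log z\,\lambda(\d z)<\infty$.
\end{thm}

\begin{exam}
Let $\lambda(\d z)=z^{-1-\gamma}(\log z)^{-2}(\log\log z)^{a-1}{\bf 1}_{\{z>e^e\}}\,\d z$. Then \eqref{eq:m} holds for every $a\in\R$, and $M(r)=((\log\log r)^a-1)/a$ for $a\neq0$ and $r>e^e$.
\begin{itemize}
\item[{\rm(i)}] If $a<0$, then the solution is global and $Z$ grows at most exponentially.
\item[{\rm(ii)}] If $0<a<1+\gamma$, then the solution is global, and $\log Z(t)\sim Ct^{(1+\gamma)/(1+\gamma-a)}$ a.s.\ for a constant $C>0$.
\item[{\rm(iii)}] If $a=1+\gamma$, then $T_*=((1+\gamma)/\kappa)^{1/(1+\gamma)}$. For $d=\alpha=1$ we have $\kappa=1$ and $T_*=(3/2)^{2/3}$.
\item[{\rm(iv)}] If $a>1+\gamma$, then $Y$ is infinite at all positive times.
\end{itemize}
\end{exam}

\begin{rem}\rm
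We comment on the method and on the scope of the results.
\begin{itemize}
\item[(i)] As in \cite{BL,CK23}, we write the solution as a sum over chains of atoms. The usual subadditivity bound for moments of order less than one fails at the order $\gamma$, since $\int p_t(x)^\gamma\,\d x=\infty$. We count only the chains whose weight cannot be increased by deleting atoms. On a logarithmic scale their volume can be computed exactly (Lemma \ref{lem:vol}), and this produces the constant $\kappa$.
\item[(ii)] Informally, the jumps of size at most $r$ raise the moment of order $\gamma$ to about $e^{t\theta(r)}$. Reaching a distant cluster of such jumps costs a factor of about $1/\log r$. Formula \eqref{eq:T} balances these two effects.
\item[(iii)] In the proof of Lemma \ref{lem:vol}, sizes decrease at unit speed and neighbors merge by addition. This mechanism is familiar from the Derrida--Retaux model \cite{DR,HMP}, although we use no result about that model.
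\item[(iv)] We make no claim at $t=T_*$, about uniqueness, or about the optimal condition on the small jumps. Theorem \ref{thm:space} is restricted to the lattice and to the regime $M(\infty)=\infty$.
\end{itemize}
\end{rem}

Section \ref{sec:vol} contains the series representation and the volume formula. Section \ref{sec:up} gives the upper bounds and the existence of the solution. In Section \ref{sec:low} we construct high peaks, and in Section \ref{sec:lim} we complete the proofs of the theorems. The Appendix treats small jumps of infinite variation.

We write $B(x,r)$ for the closed ball, and $a^\pm$ for the positive and negative parts of $a$. Positive constants $c$ and $C$ may change from line to line.

\section{Series representation and a volume formula}\label{sec:vol}

\subsection{Chains of atoms}
A \emph{chain} is a finite sequence $\ba=(\tau_i,y_i,z_i)_{1\le i\le N}$ with $0<\tau_1<\dots<\tau_N$. We call $z_i$ its \emph{marks}, and put
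\[
\Pi(\ba)=z_1\prod_{i=2}^Np_{\tau_i-\tau_{i-1}}(y_i-y_{i-1})\,z_i .
\]
Summing over the nonempty chains of atoms of $\mu$ with $\tau_N<t$, define
\begin{align*}
Y(t,x)&=1+\sum_\ba\Pi(\ba)\,p_{t-\tau_N}(x-y_N),\\
u(t,x)&=p_t(x)+\sum_\ba p_{\tau_1}(y_1)\,\Pi(\ba)\,p_{t-\tau_N}(x-y_N),\\
Z(t)&=\int_{\R^d}u(t,x)\,\d x=1+\sum_\ba p_{\tau_1}(y_1)\,\Pi(\ba).
\end{align*}
The leading terms are regarded as the contributions of the empty chain.

The field $Y$ is the increasing limit of the Picard iterates of \eqref{eq:mild}, so it is predictable and solves \eqref{eq:mild}. Every nonnegative predictable solution dominates each iterate, by induction: an inequality between predictable fields that holds a.e.\ also holds a.s.\ at the atoms of $\mu$. Thus $Y$ is the smallest solution. It is stationary in $x$, and time reversal shows that $Y(t,x)$ and $Z(t)$ have the same law. The function $Z$ is nondecreasing. We write $Y_r$, $u_r$, $Z_r$ for the series restricted to marks at most $r$.

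We use the Mecke formula \cite[Theorem 4.4]{LP}: for $F\ge0$,
\begin{equation}\label{eq:mecke}
E\Big[\sum_{\ba\text{ of length }N}F(\ba,\mu)\Big]=\int E[F(\ba,\mu+\ba)]\,\nu^{\otimes N}(\d\ba),
\end{equation}
where the integral is over chains and $\mu+\ba$ is $\mu$ with the points of $\ba$ added. We also use the 3P inequality (see \cite{BJ}): for some $C_0\ge1$,
\begin{equation}\label{eq:3p}
p_s(x)\wedge p_{s'}(x')\le C_0\,p_{s+s'}(x+x').
\end{equation}
It follows from \eqref{eq:hk}. Use the factor with the larger time if $|x+x'|\le(s+s')^{1/\alpha}$, and the factor with the larger displacement otherwise.

\subsection{The volume formula}
Let $N\ge0$. Consider \emph{sizes} $w=(w_1,\dots,w_N)\in\R^N$ and \emph{gaps} $v=(v_0,\dots,v_N)\in[0,\infty]^{N+1}$, exactly one of which is infinite. Site $i$ lies between the gaps $i-1$ and $i$. A set $S\subset\{1,\dots,N\}$ divides the gaps into groups, by joining the gaps $i-1$ and $i$ whenever $i\in S$. Define
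\begin{align*}
\delta(S)&=\big(\text{sum of all gaps except one largest gap in each group}\big)-\sum_{i\in S}w_i,\\
\Delta(w,v)&=\max_S\delta(S)\ \ge\ \delta(\emptyset)=0 .
\end{align*}
The sum of gaps has $|S|$ terms. Later, $\delta(S)$ will be the logarithmic gain from deleting the atoms in $S$. If $i\notin S$, and $v',v''$ are the largest gaps of the two groups adjacent to $i$, then
\begin{equation}\label{eq:add}
\delta(S\cup\{i\})-\delta(S)=(v'\wedge v'')-w_i .
\end{equation}
Equip $\mathcal V_j=\{v:v_j=\infty\}\cong[0,\infty)^N$ with Lebesgue measure, and let $\mathcal V=\bigcup_{j=0}^N\mathcal V_j$. For $N=0$ this is a single point of mass one.

\begin{lem}\label{lem:vol}
Let $w\in[0,\infty)^N$ and $\beta>0$. Then
\[
|\{v\in\mathcal V:\Delta(w,v)=0\}|=\prod_{i=1}^N2w_i,\qquad
\int_{\mathcal V}e^{-\beta\Delta(w,v)}\,\d v\le\prod_{i=1}^N2\Big(w_i+\frac1\beta\Big).
\]
Moreover, if $\pi$ is a finite measure on $[0,\infty)$ with $M'=\int w\,\pi(\d w)<\infty$, then
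\begin{equation}\label{eq:one}
\int|\{v\in\mathcal V_N:\Delta(w,v)=0\}|\,\pi^{\otimes N}(\d w)=\binom{2N}{N}\Big(\frac{M'}2\Big)^N.
\end{equation}
\end{lem}

\begin{proof}
(1) We record three properties of $\Delta$.

(a) Subtracting the same number from all sizes and all gaps leaves $\Delta$ unchanged.

(b) $\Delta(w,v)=\Delta(w^+,v)+\sum_iw_i^-$. Indeed, by \eqref{eq:add}, both maxima may be restricted to the sets $S$ that contain every $i$ with $w_i\le0$.

(c) If $w\ge0$ and $v_k=0$, then $\Delta(w,v)=\Delta(w^{(k)},v^{(k)})$. Here $v^{(k)}$ is $v$ with $v_k$ deleted. The vector $w^{(k)}$ is obtained by replacing $w_k,w_{k+1}$ with their sum if $0<k<N$, by deleting $w_1$ if $k=0$, and by deleting $w_N$ if $k=N$. To see this, suppose that $S$ contains exactly one site adjacent to the gap $k$. By \eqref{eq:add}, removing that site from $S$ does not decrease $\delta(S)$. The remaining sets $S$ correspond to the subsets of the reduced system, with the same value of $\delta$.

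(2) Let $F_N(w)=\int_{\mathcal V}e^{-\beta\Delta}\,\d v$ and $N\geq1$. Decompose according to the value $x$ and the index $k$ of the smallest gap. By (a)--(c),
\[
F_N(w)=\int_0^\infty e^{-\beta\sum_i(w_i-x)^-}\sum_{k=0}^NF_{N-1}\big(((w-x)^+)^{(k)}\big)\,\d x .
\]
Put $f_i=2((w_i-x)^++1/\beta)$, and assume the bound for $N-1$. For $0<k<N$, the $k$th summand is at most $(f_k+f_{k+1})\prod_{l\ne k,k+1}f_l$. The two extreme summands are at most $\prod_{l\ne1}f_l$ and $\prod_{l\ne N}f_l$. Hence the sum is at most $2\sum_i\prod_{l\ne i}f_l$.

The function $\phi(a)=2(a^++1/\beta)e^{-\beta a^-}$ has derivative $2e^{-\beta a^-}$. The integrand is therefore at most $-\frac{\d}{\d x}\prod_i\phi(w_i-x)$, and the bound for $N$ follows. For the volume of $\{\Delta=0\}$, the same computation applies with $1/\beta=0$ and $0\le x\le\min_iw_i$, and every inequality is an equality.

(3) Denote the left side of \eqref{eq:one} by $a_N$. On $\mathcal V_j$, the function $\delta$ is the sum of the contributions of the sites on either side of the gap $j$. By reflection symmetry and the first formula, $\sum_{j=0}^Na_ja_{N-j}=(2M')^N$. Thus $\sum_Na_Nx^N=(1-2M'x)^{-1/2}$ as formal power series, which gives \eqref{eq:one}.
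\end{proof}

\section{Existence of the mild solution}\label{sec:up}

For $k\ge0$ let $r_k=\exp(2^k)$, $M_k=M(r_k)$ and $\theta_k=\theta(r_k)$. For $k\ge1$ let $I_k=(r_{k-1},r_k]$ and $\pi_k=\int_{I_k}z^\gamma\lambda(\d z)$. Then
\begin{equation}\label{eq:dyadic}
2^{-k}(M_k-M_{k-1})\le\pi_k\le2^{1-k}M_k,\qquad \frac1{T_*}=\limsup_{k\to\infty}\frac{\theta_k}{k\log2}.
\end{equation}
In particular, $T_*>0$ implies $M_k=O(k^{1+\gamma})$, and hence \eqref{eq:m}. We assume \eqref{eq:m} throughout this section.

\begin{prop}\label{prop:up}
For each $\eps>0$ there is $C$ such that, for all $r\ge e$, $t>0$, $\zeta>0$ and $x\in\R^d$,
\begin{align}
E[Z_r(t)^\gamma]&\le Ce^{((1+\eps)\theta(r)+C)t},\label{eq:a}\\
\int_{\R^d}E[1\wedge\zeta u_r(t,y)]\,\d y&\le C\zeta^\gamma e^{((1+\eps)\theta(r)+C)t},\label{eq:b}\\
E[(u_r(t,x)/p_t(x))^\gamma]&\le Ce^{C(1+\theta(r))t}.\label{eq:c}
\end{align}
If $r$ is large enough and $q=\gamma+1/\log r$, then also
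\begin{equation}\label{eq:d}
E[Z_r(t)^q]\le Ce^{C(1+M(r))^2t}.
\end{equation}
\end{prop}

\begin{proof}
(1) Averaging over the atoms with $z\le1$ replaces $u_r$ and $Z_r$ by the series without those atoms, multiplied by $\exp(t\int_{(0,1]}z\,\lambda(\d z))$. This follows from \eqref{eq:mecke} and the semigroup property. By Jensen's inequality we may thus assume that $\lambda((0,1])=0$.

Let $\Phi(y)$ be one of $y^\gamma$, $y^q$, $1\wedge\zeta y$, so that $\Phi(y)/y$ is nonincreasing. Let $\rho(\ba)$ be the term of $\ba$ in the series for $u_r(t,x)$, and let $U(\ba)$ be the maximum of $\rho$ over the subchains of $\ba$. The series has a finite mean. Writing $\Phi(u_r)=\sum_\ba\rho(\ba)\Phi(u_r)/u_r$ and using \eqref{eq:mecke}, we get
\begin{equation}\label{eq:size}
E[\Phi(u_r(t,x))]\le\sum_{N\ge0}\int\rho(\ba)\,\frac{\Phi(U(\ba))}{U(\ba)}\,\nu^{\otimes N}(\d\ba),
\end{equation}
where the marks lie in $(1,r]$. The same holds for $Z_r(t)$ with the terms of its own series.

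(2) We bound $U$ from below. Let $(s_i,x_i)$, $0\le i\le N$, be the space-time increments along $(0,0)$, $\ba$, $(t,x)$. Then $\rho=\prod_{i=1}^Nz_i\prod_{i=0}^Np_{s_i}(x_i)$. Put
\[
\kappa_1=(1+\eps)\gamma|B_1|c_{d,\alpha}^\gamma,\qquad
v_i=\frac1{\kappa_1}\int_{|y|\le s_i^{-1/\alpha}|x_i|}g(|y|)^\gamma\,\d y,\qquad
\ell(s)=\frac d\alpha\Big(\log\frac1s\Big)^+ .
\]
Since $(1-\gamma)d/\alpha=\gamma$, the image of $p_{s_i}(x_i)^\gamma\,\d x_i$ under $x_i\mapsto v_i$ is exactly $\kappa_1s_i^\gamma\,\d v_i$. By \eqref{eq:hk},
\[
\int_{|y|\le R}g(|y|)^\gamma\,\d y\sim\gamma|B_1|c_{d,\alpha}^\gamma(d+\alpha)\log R\qquad(R\to\infty).
\]
Hence there is $A\ge0$, depending on $\eps$, such that
\begin{equation}\label{eq:logp}
-\log p_{s_i}(x_i)\ge v_i-A-\ell(s_i).
\end{equation}

Let $j$ be the first index minimizing $p_{s_j}(x_j)$. Reset $v_j=\infty$, put $\ell_j=0$ and $\ell_i=\ell(s_i)$ for $i\ne j$, and define
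\[
w_i=\log z_i+A+\log C_0+\ell_{i-1}+\ell_i .
\]
Delete the atoms in a set $S$. The kernels in each group of gaps are then replaced by a single kernel. By \eqref{eq:3p}, this kernel is at least the smallest kernel of the group, divided by $C_0$ for each deleted atom. In the group containing $j$, the smallest kernel is the one with index $j$. Applying \eqref{eq:logp} to the other kernels, we see that the deletion multiplies $\rho$ by at least $e^{\delta(S)}$. Thus $U\ge\rho e^{\Delta}$ with $\Delta=\Delta(w,v)$, and the integrand in \eqref{eq:size} is at most
\begin{equation}\label{eq:integrand}
e^{-\Delta}\,\Phi\big(p_{s_j}(x_j)\,\rho_j\,e^\Delta\big),\qquad \rho_j:=\rho/p_{s_j}(x_j).
\end{equation}
For $Z_r(t)$ the same bound holds with $j=N$ and with $p_{s_N}(x_N)$ replaced by $1$.

(3) Fix $j$, and parametrize chains by the marks and by $(s_i,x_i)_{i\ne j}$. The Jacobian is one, and $\rho_j$ and $\Delta$ are functions of these parameters alone. Let $\beta=(1-\gamma)/2$, and let $H_{N,j}$ be the integral of $\rho_j^\gamma e^{-\beta\Delta}$ over all parameters with $\sum_{i\ne j}s_i<t$.

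By \eqref{eq:integrand}, the left side of \eqref{eq:a} is at most $\sum_NH_{N,N}$. In \eqref{eq:b}, the integration over the endpoint becomes an integration over $x_j$. Moreover, $\int(1\wedge ap_s(y))\,\d y\le C(as)^\gamma$ for all $a,s>0$, by \eqref{eq:hk}. So the left side of \eqref{eq:b} is at most $C(\zeta t)^\gamma\sum_{N,j}H_{N,j}$. Finally, $p_{s_j}(x_j)\le C_0^Np_t(x)$ by \eqref{eq:3p}, so the left side of \eqref{eq:c} is at most $\sum_{N,j}C_0^{\gamma N}H_{N,j}$.

Let $\bar M=1+M(r)+m(A+\log C_0+1/\beta)$. Integrate over the $x_i$ by Lemma \ref{lem:vol}, and then over the marks. This gives
\[
H_{N,j}\le\int_{\sum_{i\neq j}s_i<t}\ \prod_{i\ne j}\kappa_1s_i^\gamma\ \prod_{i=1}^N2\big(\bar M+m\ell_{i-1}+m\ell_i\big)\,\prod_{i\neq j}\d s_i\le e^{\vartheta t}J(\vartheta)^N
\]
for every $\vartheta>0$, where
\[
J(\vartheta)=2\kappa_1\bar M\int_0^\infty s^\gamma\Big(1+\frac{m\ell(s)}{\bar M}\Big)^2e^{-\vartheta s}\,\d s .
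\]
We have $2\kappa_1\Gamma(1+\gamma)=(1+\eps)\kappa$, and $\ell(s/\vartheta)\le\ell(s)+(d/\alpha)\log\vartheta$ for $\vartheta\ge1$. Therefore, for fixed $K>0$,
\[
J(K\theta(r))\to(1+\eps)K^{-1-\gamma}\qquad\text{as }M(r)\to\infty .
\]
On bounded ranges of $M(r)$, we have $J(\vartheta)\to0$ uniformly as $\vartheta\to\infty$. For a suitable $C$ it follows that $\sup_rJ((1+\eps)\theta(r)+C)<1$, which proves \eqref{eq:a} and \eqref{eq:b}. Taking $K$ large proves \eqref{eq:c}.

(4) For large $r$ we have $1-q\ge\beta$, and
\[
\rho_N^q\le\rho_N^\gamma\prod_{i=1}^N\big(z_i\sup_y p_{s_{i-1}}(y)\big)^{1/\log r}\le\rho_N^\gamma\prod_{i=0}^{N-1}C(1+s_i^{-\gamma}).
\]
So the argument for \eqref{eq:a} applies with $J(\vartheta)$ replaced by
\[
C\bar M\int_0^\infty(1+s^\gamma)(1+\ell(s))^2e^{-\vartheta s}\,\d s\le C'\bar M\vartheta^{-1/2}\qquad(\vartheta\ge1).
\]
The choice $\vartheta=1+(2C'\bar M)^2$ gives \eqref{eq:d}.
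\end{proof}

Let $D_k(t,x)$ be the part of $Y(t,x)$ coming from the chains whose largest mark lies in $I_k$. Then $Y=Y_{r_0}+\sum_{k\ge1}D_k$, and each term is a.s.\ finite by \eqref{eq:a}.

\begin{cor}\label{cor:D}
For $\eps,t_0>0$ there is $C$ such that, for all $t\ge t_0$, $k\ge1$ and $\zeta>0$,
\[
E[1\wedge\zeta D_k(t,x)]\le C\zeta^\gamma\,2^{-k}e^{((1+\eps)\theta_k+C)t}.
\]
\end{cor}

\begin{proof}
Cut each chain at an atom with mark in $I_k$. This gives
\[
D_k(t,x)\le\sum_{(\tau,y,z):\ \tau<t,\ z\in I_k}Y_{r_k}(\tau,y)\,z\,u_{r_k}(\tau,y;t,x),
\]
where $u_r(\tau,y;t,x)$ is the series $u_r$ started from $(\tau,y)$. For fixed $(\tau,y)$, the two random factors are independent, with the laws of $Z_{r_k}(\tau)$ and $u_{r_k}(t-\tau,x-y)$. Use the subadditivity of $y\mapsto1\wedge y$ and \eqref{eq:mecke}, and then \eqref{eq:b} and \eqref{eq:a} with $\eps/2$. We obtain the bound $Ct\zeta^\gamma\pi_ke^{((1+\eps/2)\theta_k+C)t}$. It remains to note that $\pi_k\le2^{1-k}M_k$ and $M_k\le Ce^{\eps\theta_kt_0/2}$.
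\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:life}(1)}]
Let $t<T_*$ and $0\le b<b_t=\gamma^{-1}(1-t/T_*)$. By Corollary \ref{cor:D} with small $\eps$ and by \eqref{eq:dyadic}, the series $\sum_kE[1\wedge2^{kb}D_k(t,x)]$ converges. Hence
\begin{equation}\label{eq:sum}
\sum_{k\ge1}2^{kb}D_k(t,x)<\infty\qquad\text{a.s.}
\end{equation}
The case $b=0$ is the assertion.
\end{proof}

\section{Construction of high peaks}\label{sec:low}

In this section we assume \eqref{eq:m} and $M(\infty)=\infty$.

\subsection{Chains in a short time interval}
Fix $N\ge1$, and put
\[
L=(1+\gamma)N,\qquad s_*=L/\theta(r),\qquad h=M(r)^{1/2}.
\]
For a chain $\ba$ of length $N$, let $\rho(\ba)=p_{\tau_1}(y_1)\Pi(\ba)$. Let $(s_i,x_i)$, $0\le i<N$, be its increments, starting from $(0,0)$. We now use the sizes $w_i=\log z_i$ and the gaps $v_i=(d+\alpha)\log|x_i|$ for $i<N$, together with $v_N=\infty$. Call $\ba$ \emph{good} if
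\begin{itemize}
\item $1<z_i\le r$ for all $i$, $s_i\ge s_*/M(r)$ for all $i<N$, and $\tau_N<s_*$;
\item $v_i\ge h$ for all $i$, and $|v_i-v_l|\ge h$ for $i\ne l$;
\item $\delta(S)\le-h$ for every nonempty $S$.
\end{itemize}
Let $X$ be the largest value of $\rho$ on the good chains of atoms of $\mu$, with $X=0$ if there is none.

\begin{lem}\label{lem:block}
There is $c_0>0$, independent of $N$, such that the following holds for all large $r$. Every good chain lies in $B(0,Nr^{N/(d+\alpha)})$ and satisfies $\rho\ge e^{h/2}$. Moreover, $E[X^\gamma]\ge c_0e^L/L$.
\end{lem}

\begin{proof}
Write $M=M(r)$. All limits are taken as $r\to\infty$ with $N$ fixed.

(1) Taking $S=\{1,\dots,N\}$ gives $\sum_{i<N}v_i\le N\log r$, which proves the first assertion. By \eqref{eq:hk}, uniformly over good chains,
\begin{equation}\label{eq:good}
p_{s_i}(x_i)=(1+o(1))\,c_{d,\alpha}s_ie^{-v_i},\qquad M^{-2}\le s_i\le1 .
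\end{equation}
The gaps are separated by $h\to\infty$, so any sum of distinct $x_i$ has at least half the length of its longest term. Together with \eqref{eq:hk} and \eqref{eq:good}, this shows that for nonempty $S$,
\begin{equation}\label{eq:delete}
\rho(\ba\setminus S)\le M^{O(1)}e^{\delta(S)}\rho(\ba)\le e^{-h/2}\rho(\ba).
\end{equation}
Deleting all atoms gives $\rho(\ba)\ge e^{h/2}$.

(2) We estimate $\mathcal I=\int_{\rm good}\rho^\gamma\,\d\nu^{\otimes N}$. After integrating out the directions, $\d x_i$ becomes $\gamma|B_1|e^{\gamma v_i}\,\d v_i$. By \eqref{eq:good} and the Dirichlet integral,
\[
\mathcal I=(1+o(1))\,\big(\gamma|B_1|c_{d,\alpha}^\gamma\big)^N\,\frac{\Gamma(1+\gamma)^Ns_*^L}{\Gamma(L+1)}\,\mathcal A .
\]
Here $\mathcal A$ is the measure, under $\prod_iz_i^\gamma\lambda(\d z_i)\,\d v$, of the pairs $(z,v)$ that satisfy the conditions on marks and gaps.

Suppose that $w_i'=w_i-(N+1)h\ge0$ for all $i$, and that $v'\in\mathcal V_N$ satisfies $\Delta(w',v')=0$. Add $lh$ to the $l$th smallest coordinate of $v'$, for $1\le l\le N$. Outside a null set, this map is injective and preserves Lebesgue measure. The resulting $v$ satisfies the second condition above. It also satisfies $\delta(S)\le|S|Nh-|S|(N+1)h\le-h$ for nonempty $S$. Hence \eqref{eq:one} gives
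\[
\mathcal A\ge\binom{2N}N\Big(\frac{M-(N+1)hm}2\Big)^N=(1+o(1))\binom{2N}N\Big(\frac M2\Big)^N .
\]
Since $(\kappa M)^Ns_*^L=L^L$, Stirling's formula yields, for an absolute constant $c_0>0$,
\[
\mathcal I\ge(1+o(1))\binom{2N}N4^{-N}\frac{L^L}{\Gamma(L+1)}\ge\frac{2c_0e^L}L .
\]

(3) For a fixed good $\ba$, let $P_\ba$ be the probability that $\mu+\ba$ contains another good chain with $\rho$ at least $\rho(\ba)$. By \eqref{eq:mecke},
\[
E[X^\gamma]\ge\int_{\rm good}\rho(\ba)^\gamma(1-P_\ba)\,\nu^{\otimes N}(\d\ba).
\]
The other chain also has length $N$, so it omits a nonempty set $S$ of atoms of $\ba$. Consider all chains in $\mu+\ba$, with times below $s_*$ and marks at most $r$, that omit exactly $S$. The sum of $\rho$ over these chains equals $\rho(\ba\setminus S)$ times a product of at most $N$ independent factors. Each factor has the law of $u_r(t,x)/p_t(x)$ or of $Z_r(t)$, for some $t\le s_*$ and some $x$.

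As $\theta(r)s_*=L$, the moments of order $\gamma$ of these factors are bounded uniformly in $r$, by \eqref{eq:a} and \eqref{eq:c}. Markov's inequality and \eqref{eq:delete} now give $P_\ba\le C_Ne^{-\gamma h/2}\to0$, uniformly in $\ba$. This completes the proof.
\end{proof}

\subsection{Concatenation}
Call an index $k\ge1$ \emph{heavy} if $M_k-M_{k-1}\ge k^{-2}$. For heavy $k$ we have $\pi_k\ge k^{-2}2^{-k}$. There are infinitely many heavy indices, since $M(\infty)=\infty$. If $k'$ is the largest heavy index not exceeding $k$, then $M_{k'}\ge M_k-2$. Therefore,
\begin{equation}\label{eq:heavy}
\theta_{k'}\sim\theta_k\quad(k\to\infty),\qquad\limsup_{k\to\infty,\ k\text{ heavy}}\frac{\theta_k}{k\log2}=\frac1{T_*}.
\end{equation}

\begin{prop}\label{prop:low}
Let $\eps\in(0,1)$ and $t_0>0$, and put
\[
Q_k(t)=2^{-(1+\eps)k}e^{(1-\eps)\theta_kt}.
\]
There is $\sigma>0$ such that, for all large heavy $k$ and all $t\ge t_0$, the following event has probability at least $1-\exp(-e^{\eps\theta_kt/2})$. For some $R\ge\exp(2^k/(d+\alpha))$, there is a chain $\ba$ of atoms of $\mu$ in $(0,t)\times B(0,R)$ with $\tau_1\in(\sigma/2,\sigma)$ and
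\[
\Pi(\ba)\ge Q_k(t)^{1/\gamma}R^{d+\alpha}.
\]
\end{prop}

\begin{proof}
By \eqref{eq:hk}, there is $c_1>0$ such that $p_{s'}(x)\ge c_1p_s(x)$ whenever $s\le s'\le1$ and $|x|\ge1$. Let $\eta=\eps/6$, and fix $N$ so large that $c_1^\gamma c_0e^L/L\ge e^{(1-\eta)L}$. Put
\[
n_0=6N,\quad\sigma=\frac{\eta t_0}{n_0+1}\wedge\frac14,\quad W=2^k,\quad R_1=e^{W/(4(d+\alpha))},\quad R_2=e^{NW/(d+\alpha)}.
\]
The constants below may depend on $N$ and $\sigma$, but not on $k$ or $t$.

(1) We first build a short chain of very large weight. Suppose that $(\sigma/2,\sigma)\times B(0,R_1)\times I_k$ contains exactly one atom. Let $y^0$ be its position and $\xi_0$ its mark. For $1\le i\le n_0$, suppose that
\[
((i+\tfrac12)\sigma,(i+1)\sigma)\times\{y:1\le|y-y^{i-1}|\le R_1\}\times I_k
\]
contains exactly one atom. Let $y^i$ be its position and $z$ its mark, and put $\xi_i=z|y^i-y^{i-1}|^{-d-\alpha}$. Define $H=\prod_{i=0}^{n_0}\xi_i$, with $H=0$ if some step fails.

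For large $k$, each of these sets has $\nu$-measure at most $CR_1^d\,e^{-\gamma W/2}m\le e^{-\gamma W/5}$. Thus the step $0$ contributes a factor at least $cR_1^d\pi_k$ to $E[H^\gamma]$. Each later step contributes at least
\[
c\,\pi_k\int_{1\le|y|\le R_1}|y|^{-d}\,\d y\ge c'W\pi_k\ge c'k^{-2}.
\]
Each $\xi_i$ is at least $e^{W/4}$ when it is defined. Consequently,
\[
E[H^\gamma]\ge cR_1^dW^{-1}k^{-C},\qquad P(H>0)\le e^{-6\gamma NW/5},\qquad H\ge e^{3NW/2}\ \text{ on }\{H>0\}.
\]

The variable $H$ depends only on the atoms over $B(0,(n_0+1)R_1)$. Place $n_1\asymp(R_2/R_1)^d$ disjoint translates of this ball in $B(0,R_2)$, and let $H^*$ be the maximum of the corresponding independent copies of $H$. Since $R_2^d=e^{\gamma NW}$, we have $n_1P(H>0)\le1/2$ for large $k$. Considering the event that only one copy is nonzero, we get
\[
E[(H^*)^\gamma]\ge\tfrac12n_1E[H^\gamma]\ge cR_2^dW^{-1}k^{-C}.
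\]

(2) We prolong the chain that realizes $H^*$. Take $r=r_k$ and $n=\lfloor(1-\eta)t/s_*\rfloor$. Then $n\to\infty$ as $k\to\infty$, uniformly in $t\ge t_0$. Consider $n$ consecutive time intervals of length $s_*$, starting at $(n_0+1)\sigma$. They end by time $t$.

In each interval, select the good chain with the largest $\rho$. Here the origin of time is the left end of the interval, and the origin of space is the position of the last atom selected so far. Given the earlier intervals, the resulting value $X_i$ has the law of $X$. For a small constant $c_2>0$, define
\[
G=c_2H^*\prod_{i=1}^n(c_1X_i),
\]
with $G=0$ if some selection is impossible. On $\{G>0\}$, the concatenated chain satisfies $\Pi\ge G$. Indeed, the kernels in step (1) are at least $c|y^i-y^{i-1}|^{-d-\alpha}$, and each later junction loses at most the factor $c_1$.

By Lemma \ref{lem:block}, the construction involves only the atoms over $B(0,R_3)$, where $R_3=(nN+1)R_2$. For large $k$ we have $(nN+1)^d\le e^{\eta Ln}$ and $Ln\ge(1-\eta)\theta_kt-L$. Hence
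\begin{equation}\label{eq:G}
E[G^\gamma]\ge cR_2^dW^{-1}k^{-C}e^{(1-\eta)Ln}\ge R_3^d\,W^{-1-\eta}e^{(1-3\eta)\theta_kt}.
\end{equation}
Furthermore, $h\to\infty$ and $\theta_kt\le2L(n+1)$. So for large $k$, on $\{G>0\}$,
\begin{equation}\label{eq:alive}
G\ge c_2e^{3NW/2}(c_1e^{h/2})^n\ge(6R_3)^{d+\alpha}e^{\theta_kt/\gamma}\ge(6R_3)^{d+\alpha}Q_k(t)^{1/\gamma}.
\end{equation}

(3) Translate the construction to each $x\in3R_3\Z^d\setminus\{0\}$. This gives independent copies $G_x$ of $G$, and the chain attached to $x$ lies in $B(0,2|x|)$. Write $Q=Q_k(t)$. By \eqref{eq:alive}, on $\{G>0\}$ the number of such $x$ with $Q^{1/\gamma}(2|x|)^{d+\alpha}\le G$ is at least $cR_3^{-d}G^\gamma/Q$. By \eqref{eq:G}, for large $k$,
\[
\sum_xP\big(G_x\ge Q^{1/\gamma}(2|x|)^{d+\alpha}\big)\ge cW^{\eps-\eta}e^{(\eps-3\eta)\theta_kt}\ge e^{\eps\theta_kt/2}.
\]
By independence, the probability that none of these events occurs is at most $\exp(-e^{\eps\theta_kt/2})$. If the event at $x$ occurs, we take $R=2|x|$.
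\end{proof}

\section{Limiting behaviors}\label{sec:lim}

For fixed $t$, the probabilities in Proposition \ref{prop:low} tend to one as $k\to\infty$. Along any given sequence of heavy indices tending to infinity, infinitely many of the events therefore occur almost surely.

\subsection{Explosion}
\begin{proof}[Proof of Theorem {\rm\ref{thm:life}(2)}]
Fix a rational $t'>T_*$. It suffices to show that, almost surely, $Y(t,x)=\infty$ for all $t>t'$ and all $x$.

If $m=\infty$, then the set $\{(\tau,y,z):\tau<t',\ z\ge(1+|y|)^{d+\alpha}\}$ has infinite $\nu$-measure, so it a.s.\ contains infinitely many atoms. By \eqref{eq:hk}, each of them contributes at least $c(t,t',x)>0$ to $Y(t,x)$.

Let $m<\infty$. Since $T_*<\infty$, we have $M(\infty)=\infty$. By \eqref{eq:heavy}, for small $\eps$ we have $Q_k(t')\to\infty$ along a sequence of heavy $k$. Almost surely, Proposition \ref{prop:low} supplies a chain for infinitely many of these $k$. Once $R\ge|x|\vee t^{1/\alpha}$, this chain contributes at least
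\[
c\,(t-t')R^{-d-\alpha}\,\Pi(\ba)\ge c\,(t-t')\,Q_k(t')^{1/\gamma}
\]
to $Y(t,x)$. Letting $k\to\infty$ finishes the proof.
\end{proof}

\subsection{Growth order in space}
\begin{proof}[Proof of Theorem {\rm\ref{thm:space}}]
(1) Let $b>b_t$. Choose $t'<t$ and $b'$ with $b_{t'}<b'<b$. By \eqref{eq:heavy}, for small $\eps$ we have $Q_k(t')^{1/\gamma}\ge2^{-kb'}$ along a sequence of heavy $k$. Take the chain of Proposition \ref{prop:low} at time $t'$, and let $x$ be a lattice point nearest to its last atom. Then $|x|\le2R$. Since $2^k\le(d+\alpha)\log R$ and $b'>0$,
\[
Y(t,x)\ge c\,\Pi(\ba)\ge c'R^{d+\alpha}(\log R)^{-b'}.
\]
Almost surely this happens for arbitrarily large $R$, so the upper limit is infinite.

(2) Let $b<b_t$. We may assume that $b>0$. Choose $t_1\in(t,T_*)$ and $b'$ with $b<b'<b_{t_1}$. Put $V(x)=\sum_k2^{kb'}D_k(t,x)$. The semigroup property gives
\[
D_k(t_1,0)\ge\int p_{t_1-t}(x)D_k(t,x)\,\d x .
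\]
By \eqref{eq:sum} at time $t_1$, it follows that $\int(1+|x|)^{-d-\alpha}V(x)\,\d x<\infty$ a.s. By Fubini's theorem, there is a deterministic $x_0\in[0,1]^d$ such that
\[
\sum_{x\in\Z^d}(1+|x|)^{-d-\alpha}V(x+x_0)<\infty\qquad\text{a.s.}
\]
By stationarity, this also holds with $x_0=0$. Thus $V(x)\le C_\omega(1+|x|)^{d+\alpha}$ on $\Z^d$, for a finite random constant $C_\omega$.

Fix $\eps>0$ with $(1-\eps)b'>b$. For large $n$, define $k$ by $2^k\le n^{1-\eps}<2^{k+1}$. We have
\[
Y(t,x)\le Y_{r_k}(t,x)+2^{-kb'}V(x).
\]
The second term is $o(2^{n(d+\alpha)}n^{-b})$, uniformly over the lattice points with $|x|\le2^n$. For the first term, apply \eqref{eq:d} with $q=\gamma+2^{-k}$, and recall that $M_k=O(k^{1+\gamma})$. A union bound gives
\begin{align*}
P\Big(\max_{x\in\Z^d,\,|x|\le2^n}Y_{r_k}(t,x)>2^{n(d+\alpha)}n^{-b'}\Big)
&\le C\,2^{nd-n(d+\alpha)q}\,n^{b'}e^{Ck^4}\\
&\le C\,2^{-(d+\alpha)n^\eps}n^{b'}e^{C'(\log n)^4}.
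\end{align*}
This is summable in $n$. The Borel--Cantelli lemma proves the assertion along $r=2^n$, and monotonicity of the supremum extends it to all $r$.
\end{proof}

\subsection{Growth order in time}
\begin{proof}[Proof of Theorem {\rm\ref{thm:time}}]
(1) If $M(\infty)<\infty$, then letting $r\to\infty$ in \eqref{eq:a} gives $E[Z(t)^\gamma]\le Ce^{Ct}$. The assertion follows from Markov's inequality, the Borel--Cantelli lemma at integer times, and the monotonicity of $Z$.

(2) We have $\Psi(at)\ge a\Psi(t)$ for $a\ge1$, and $\Psi(t)/t\to\infty$. So additive errors of order $t$ can be absorbed by changing $\eps$. By monotonicity it suffices to consider integer $t$ and $\eps<1/3$. Note that
\[
\Psi(t)-\log2\le\Psi_0(t):=\max_{k\ge0}\,(t\theta_k-k\log2)\le\Psi(t).
\]

For the upper bound, put $a=(1+\eps)/(1+2\eps)<1$. Since $\Psi\ge0$,
\[
(1+\eps)\theta_kt-k\log2\le\Psi((1+2\eps)t)-(1-a)k\log2 .
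\]
Recall that $Z(t)$ has the law of $Y(t,0)$. Summing the bounds of Corollary \ref{cor:D}, and using \eqref{eq:a} for $Y_{r_0}$, we get
\[
E[1\wedge\zeta Z(t)]\le C\zeta^\gamma\exp\{\Psi((1+2\eps)t)+Ct\}.
\]
Hence $\gamma\log Z(t)>\Psi((1+2\eps)t)+(C+1)t$ with probability at most $Ce^{-t}$, which is summable.

For the lower bound, let $k=k(t)$ attain the maximum in $\Psi_0((1-3\eps)t)$. Let $k'$ be the largest heavy index not exceeding $k$. Both tend to infinity with $t$, because $\Psi_0(t)/t\to\infty$. By \eqref{eq:heavy}, for large $t$,
\[
\log Q_{k'}(t)=(1+\eps)\Big(\frac{1-\eps}{1+\eps}\,\theta_{k'}t-k'\log2\Big)\ge\Psi_0((1-3\eps)t).
\]
Apply Proposition \ref{prop:low} with $t_0=1$ and the index $k'$. On its event,
\[
Z(t)\ge p_{\tau_1}(y_1)\Pi(\ba)\ge c\,Q_{k'}(t)^{1/\gamma}.
\]
The failure probabilities are summable over the integers $t$, so the Borel--Cantelli lemma completes the proof.
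\end{proof}

\section{Appendix: small jumps of infinite variation}

We now replace the assumption on the small jumps by
\begin{equation}\label{eq:small}
\int_{(0,1]}z^q\,\lambda(\d z)<\infty\quad\text{for some }q\in(1,2]\text{ with }q<1+\alpha/d .
\end{equation}
Following \cite{BL}, we keep the jumps larger than $a\in(0,1]$ and compensate those in $(a,1]$. The corresponding solution $Y^a$ is the series of Section \ref{sec:vol} over marks larger than $a$, multiplied by $\exp(-t\int_{(a,1]}z\,\lambda(\d z))$. Let $\mathcal G$ be the $\sigma$-field generated by the atoms with $z>1$. The number $T_*$ does not involve the small jumps, and it remains the threshold for non-degeneracy.

\begin{prop}
Assume \eqref{eq:small}. If $t>T_*$, then $Y^a(t,x)=\infty$ a.s.\ for every $a$. If $t<T_*$, then $Y^a(t,x)$ converges a.s.\ as $a\downarrow0$ to a finite limit $Y^0(t,x)$, and
\[
E[Y^0(t,x)\mid\mathcal G]=Y^1(t,x)\in[1,\infty).
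\]
By time reversal, the same assertions hold for the partition function.
\end{prop}

\begin{proof}
The first assertion is Theorem \ref{thm:life}(2). Let $t<T_*$. Given $\mathcal G$, the family $Y^a(t,x)$ is a nonnegative martingale as $a\downarrow0$. Its mean $Y^1(t,x)$ is finite by Theorem \ref{thm:life}(1), so it converges.

Let $u^a$ be the fundamental solution driven by the compensated jumps in $(a,1]$ only. Group the chains in $Y^a$ according to their atoms with $z>1$. Each term of $Y^1$ is then multiplied by a product of independent factors of mean one. Each factor has the law of $u^a(s,y)/p_s(y)$ or of $\int u^a(s,y)\,\d y$, with $s\le t$. We show that these are bounded in $L^q$ uniformly in $a$. Then each term converges in $L^1$ given $\mathcal G$, and dominated convergence for the series gives the last assertion.

The estimate is of a standard type; compare \cite{BL,Go,S98}. Write $u^a=\sum_{n\ge0}J_n$, where $J_n$ is the $n$-fold iterated integral against the compensated noise. Put
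\[
f_n(s)=\sup_yE\big[|J_n(s,y)/p_s(y)|^q\big],\qquad\chi=(q-1)d/\alpha<1 .
\]
We have $\int p_s(y)^q\,\d y=Cs^{-\chi}$. By \eqref{eq:3p},
\[
p_{s'}(y')\,p_{s-s'}(y-y')\le C_0\,p_s(y)\big(p_{s'}(y')+p_{s-s'}(y-y')\big).
\]
Compensated Poisson integrals satisfy $E|\int F\,\d(\mu-\nu)|^q\le CE\int|F|^q\,\d\nu$ for predictable $F$ and $1<q\le2$; see \cite{MR}. Therefore,
\[
f_n(s)\le C\int_0^s\big(s'^{-\chi}+(s-s')^{-\chi}\big)f_{n-1}(s')\,\d s',
\]
with $C$ independent of $a$. By rearrangement,
\[
\int_0^s\big(s'^{-\chi}+(s-s')^{-\chi}\big)e^{-\vartheta(s-s')}\,\d s'\le2\Gamma(1-\chi)\vartheta^{\chi-1}.
\]
For large $\vartheta$, induction gives $f_n(s)\le2^{-n}e^{\vartheta s}$. Minkowski's inequality then bounds both kinds of factors in $L^q$.
\end{proof}

\end{document}
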